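\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{nbodythm}{Theorem \ref{thm:nbody}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{R}}
\newcommand{\spacetime}{(\mathfrak{L}^{4},\mathfrak{g})}

\begin{document}

\title[Photon spheres and analytic continuation]{Uniqueness of photon spheres via\\ analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cederbaum and Galloway used the positive mass theorem to show that a static vacuum asymptotically flat spacetime bounded by a possibly disconnected photon sphere is an exterior region of the Schwarzschild spacetime. We give a short proof which relies instead on the classical interior analyticity of solutions of elliptic systems. A single component of the photon sphere turns out to force two Schwarzschild identities on the whole spacetime, and these can be integrated directly.

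The same argument shows that a ``very compact'' body cannot be in static equilibrium with black holes or with other bodies bounded by equipotential surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Outside its horizon $\{r=2m\}$, the Schwarzschild spacetime of mass $m>0$ carries the metric
\begin{equation}\label{schwarzschild}
-\Big(1-\frac{2m}{r}\Big)dt^{2}+\Big(1-\frac{2m}{r}\Big)^{-1}dr^{2}+r^{2}\Omega,
\end{equation}
where $\Omega$ is the metric of the unit sphere. Light emitted tangentially to the cylinder $\{r=3m\}$ never leaves this cylinder, which is therefore known as the \emph{photon sphere}.

Among static vacuum asymptotically flat spacetimes, the presence of a photon sphere characterizes \eqref{schwarzschild}. Cederbaum \cite{Ced} proved this by Israel's method \cite{Israel}, assuming that the lapse function has no critical points. Cederbaum and Galloway \cite{CG} removed that assumption and allowed the photon sphere to have several components. They attach a Schwarzschild neck to each component. Following Bunting and Masood-ul-Alam \cite{BMuA}, they then double the manifold, conformally close one end, and apply the rigidity case of a low regularity positive mass theorem. This strategy was extended to equipotential photon surfaces in \cite{CG2}, and Raulot \cite{Raulot} gave a spinorial proof. For \emph{connected} boundaries there are further proofs. Cederbaum, Cogo, and Fehrenbach \cite{CCF} use divergence identities and monotonicity formulas (see also \cite{CCLP}), and Harvie and Wang \cite{HW} treat outer-minimizing boundaries with a Minkowski inequality that comes from inverse mean curvature flow.

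All of these arguments detect the Schwarzschild spacetime as the equality case of a global inequality, as one does for black holes. The point of this note is that photon spheres need no such inequality. Unlike a horizon, a photon sphere is known from the outset to have constant curvature, and the \emph{full} Cauchy data of the static equations on each component are those of an explicit solution. A thin collar of that solution can therefore be attached smoothly. Two identities that hold in the collar then hold everywhere by analyticity. The first shows that the lapse has no critical points, so that the boundary is connected, and the second determines the metric.

We owe several ingredients to earlier work. The Cauchy data were computed in \cite{Ced}; we rederive them below. The idea of attaching a piece of the Schwarzschild manifold is from \cite{CG}, where the glued metric is shown to be $C^{1,1}$. The two identities are familiar from the equality case in the black hole uniqueness proofs of Israel \cite{Israel} and Robinson \cite{Rob}. Analyticity of static vacuum metrics is due to M\"uller zum Hagen \cite{MzH}. Finally, the principle that Cauchy data determine a Riemannian Einstein or stationary vacuum metric near a boundary is established in \cite{AH,Biquard,CD}. We do not need those theorems, because in our situation one of the two solutions being compared is explicit and extends across the boundary. To our knowledge, the principle has not been applied to photon sphere uniqueness before.

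Section \ref{sec:setup} contains the definitions and the local facts we need, with proofs. In Section \ref{sec:proof} we prove the main theorem of \cite{CG}:

\begin{mainthm}
Suppose that the inner boundary of a geometrostatic spacetime $\spacetime$ of ADM mass $m$ is a photon sphere $P^{3}$, possibly disconnected, with mean curvature $\mathfrak{H}$. Then $\mathfrak{H}$ is a positive constant, $m=(\sqrt{3}\,\mathfrak{H})^{-1}$, and $\spacetime$ is isometric to the part $\{r\geq3m\}$ of the Schwarzschild spacetime of mass $m$. In particular, $P^{3}$ is connected and diffeomorphic to $\R\times\mathbb{S}^{2}$.
\end{mainthm}

\begin{remark}
Nothing is assumed about the signs of $m$ and $\mathfrak{H}$ or about the topology of $P^{3}$. A priori, the lapse may take different values on different components of $P^{3}$, and its differential may vanish there.
\end{remark}

The continuation argument uses only one component of the boundary. In Section \ref{sec:nbody} we exploit this to obtain the following statement on the static $n$-body problem.

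\begin{nbodythm}
Consider a static configuration of $n$ bodies and black holes whose lapse is nonconstant in the exterior region and constant on the surface of each body. If one of these surfaces is a photon sphere, then $n=1$.
\end{nbodythm}

\section{Setup and definitions}\label{sec:setup}
We work in the setting of \cite{CG}. Spacetimes are connected, and metrics and functions are smooth up to the boundary.

\begin{definition}[Static vacuum and geometrostatic systems]\label{def:static}
A \emph{static vacuum system} $(M^{3},g,N)$ consists of a connected Riemannian $3$-manifold, possibly with boundary, and a \emph{lapse} function $N>0$ such that
\begin{equation}\label{static}
N\Ric=\nabla^{2}N,\qquad \triangle N=0.
\end{equation}
Equivalently, the spacetime $\spacetime=(\R\times M,-N^{2}dt^{2}+g)$ is Ricci flat. The system and the spacetime are called \emph{geometrostatic} if, moreover, $M$ is the union of a compact set and one end, with coordinates $x\in\R^{3}\setminus\overline{B}$ in which
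\[
g_{ij}-\delta_{ij}\in W^{k,q}_{-\tau},\qquad N-1\in W^{k+1,q}_{-\tau}
\]
for some non-integer $\tau>1/2$, $k\geq2$, and $q>4$.
\end{definition}

A geometrostatic system is complete as a metric space and has compact boundary. By the weighted Sobolev inequality \cite[Theorem 1.2]{Bartnik},
\begin{equation}\label{decay}
g_{ij}\to\delta_{ij},\qquad N\to1,\qquad |dN|\to0\qquad\text{as }|x|\to\infty.
\end{equation}
This is all the decay we use. The rate $\tau>1/2$ serves only to make the ADM mass independent of the chart \cite[Theorem 4.2]{Bartnik}.

We will need the following form of the analyticity theorem of \cite{MzH}, and include its standard derivation.

\begin{lemma}\label{lem:analytic}
Let $(M^{3},g,N)$ be a static vacuum system without boundary. Let $T$ be a tensor field built from $g$, $g^{-1}$, $N$, $dN$, and $\nabla^{2}N$ by tensor products, contractions, and linear combinations with constant coefficients. If $T$ vanishes on a nonempty open set, then $T=0$ on $M$.
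\end{lemma}

\begin{proof}
In local harmonic coordinates, $\triangle=g^{ab}\partial_{a}\partial_{b}$ on functions, and $\Ric_{ij}$ equals $-\frac12g^{ab}\partial_{a}\partial_{b}g_{ij}$ plus terms of lower order \cite{DK}. So \eqref{static} reads
\[
g^{ab}\partial_{a}\partial_{b}g_{ij}+2N^{-1}\partial_{i}\partial_{j}N=Q_{ij}(g,\partial g,N,\partial N),\qquad g^{ab}\partial_{a}\partial_{b}N=0,
\]
with $Q_{ij}$ analytic in its arguments. The principal symbol of this system for $(g_{ij},N)$ is triangular with diagonal entries $|\xi|_{g}^{2}$, so the system is elliptic. Smooth solutions of an analytic elliptic system on an open subset of $\R^{3}$ are real analytic \cite{Morrey}. Hence the components of $T$ are analytic in every harmonic chart. The interior of $\{T=0\}$ is therefore closed as well as open, and $M$ is connected.
\end{proof}

\subsection{Notation and conventions}
Let $\Sigma$ be a component of $\partial M$, with induced metric $\sigma$ and Gauss curvature $K$. We write $\nu$ for the unit normal pointing into $M$, $h(X,Y)=g(\nabla_{X}\nu,Y)$ for the second fundamental form, and $H=\operatorname{tr}_{\sigma}h$ for the mean curvature. The second fundamental form $\mathfrak{h}$ and the mean curvature $\mathfrak{H}$ of $\R\times\Sigma$ in $\spacetime$ are defined in the same way, with the same normal. The scalar curvature $\Scal$ of $g$ vanishes by \eqref{static}, so the Gauss and Codazzi equations give
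\begin{align}
-2\Ric(\nu,\nu)&=2K-H^{2}+|h|^{2},\label{gauss}\\
\Ric(X,\nu)&=(\operatorname{div}_{\sigma}h)(X)-X(H)\qquad\text{for }X\in T\Sigma.\label{codazzi}
\end{align}
Along $\Sigma$, the Laplacian splits as
\begin{equation}\label{laplace}
\triangle N=\triangle_{\sigma}N+\nabla^{2}N(\nu,\nu)+H\nu(N).
\end{equation}

\subsection{Definition of photon surfaces and photon spheres}
The following notions are taken from \cite{CVE,Perlick} and \cite{Ced}, respectively.

\begin{definition}[Photon surface, photon sphere]
An embedded timelike hypersurface $P^{3}$ is a \emph{photon surface} if every null geodesic that is tangent to $P^{3}$ at one point stays in $P^{3}$. A photon surface in a static spacetime is a \emph{photon sphere} if $N$ is constant on each of its components.
\end{definition}

When $P^{3}$ lies in the boundary of the spacetime, geodesics are taken in a slightly larger static spacetime, as in \cite{CG}. We do not require this extension to be vacuum.

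\subsection{Properties of photon spheres}
The geometry of a component of a photon sphere is governed by a single constant.

\begin{proposition}[Cederbaum \cite{Ced}]\label{prop:data}
Let $(M^{3},g,N)$ be a static vacuum system, and let $\Sigma$ be a component of $\partial M$ such that $\R\times\Sigma$ is a photon sphere. Then there is a constant $\kappa\in\R$ such that, on $\Sigma$,
\begin{equation}\label{data}
h=\kappa\sigma,\qquad \nu(N)=\kappa N,\qquad K=3\kappa^{2},\qquad \mathfrak{H}=3\kappa.
\end{equation}
\end{proposition}

\begin{proof}
Define the function $\kappa:=\nu(N)/N$ on $\Sigma$. Let $e_{0}=N^{-1}\partial_{t}$ and let $X\in T\Sigma$ be a unit vector. The warped product structure gives
\[
\mathfrak{h}(e_{0},e_{0})=-\kappa,\qquad\mathfrak{h}(e_{0},X)=0,\qquad\mathfrak{h}(X,X)=h(X,X).
\]
The null geodesic with initial velocity $e_{0}+X$ stays in $\R\times\Sigma$, so $\mathfrak{h}(e_{0}+X,e_{0}+X)=0$. Thus $h=\kappa\sigma$ and $\mathfrak{H}=3\kappa$.

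Now \eqref{codazzi} becomes $\Ric(X,\nu)=-X(\kappa)$. On the other hand, since $N$ is constant on $\Sigma$,
\[
N\Ric(X,\nu)=\nabla^{2}N(X,\nu)=X(\nu(N))=N\,X(\kappa).
\]
Hence $\kappa$ is constant. Finally, \eqref{static} and \eqref{laplace} give $\Ric(\nu,\nu)=-2\kappa^{2}$, and \eqref{gauss} becomes $4\kappa^{2}=2K-2\kappa^{2}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{theorem}\label{thm:main}
Suppose that the inner boundary of a geometrostatic spacetime $\spacetime$ of ADM mass $m$ is a photon sphere $P^{3}$, possibly disconnected, with mean curvature $\mathfrak{H}$. Then $\mathfrak{H}$ is a positive constant, $m=(\sqrt{3}\,\mathfrak{H})^{-1}$, and $\spacetime$ is isometric to the part $\{r\geq3m\}$ of the Schwarzschild spacetime of mass $m$. In particular, $P^{3}$ is connected and diffeomorphic to $\R\times\mathbb{S}^{2}$.
\end{theorem}

\begin{proof}
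We have $P^{3}=\R\times\partial M$. Fix any component $\Sigma$ of $\partial M$, let $N_{0}$ be the value of $N$ on $\Sigma$, and let $\kappa$ be as in Proposition \ref{prop:data}. In Step 1 we extend $(M,g,N)$ smoothly across $\Sigma$ by an explicit collar. In Step 2 we continue identities from the collar to all of $M$. Step 3 compares them with the behavior at infinity, and Step 4 integrates them.

\subsection*{Step 1: Attaching a collar}
We first write down a static vacuum system $(\overline{g},\overline{N})$ on $(-\varepsilon,\varepsilon)\times\Sigma$, for small $\varepsilon>0$, with $s$ the coordinate on the interval.

If $\kappa=0$, then $\sigma$ is flat, and we take $\overline{g}:=ds^{2}+\sigma$ and $\overline{N}:=N_{0}$.

If $\kappa\neq0$, let $\pm$ denote the sign of $\kappa$, and put
\[
\mu:=\frac{1}{3\sqrt{3}\,|\kappa|},\qquad a:=\sqrt{3}\,N_{0},\qquad \Omega_{\Sigma}:=\frac{\sigma}{9\mu^{2}}.
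\]
By \eqref{data}, $\Omega_{\Sigma}$ has curvature $1$. Let $r(s)$ solve $r'=\pm\sqrt{1-2\mu/r}$ with $r(0)=3\mu$, and take
\[
\overline{g}:=ds^{2}+r^{2}\,\Omega_{\Sigma},\qquad \overline{N}:=a\sqrt{1-2\mu/r}.
\]
Locally, this is the Schwarzschild solution of mass $\mu$ with its lapse multiplied by $a$, so it solves \eqref{static}. At $s=0$ we have $r^{2}\Omega_{\Sigma}=\sigma$, $\overline{N}=N_{0}$, and
\[
\frac{r'}{r}=\frac{\overline{N}'}{\overline{N}}=\pm\frac{1}{3\sqrt{3}\,\mu}=\kappa.
\]
In both cases, \eqref{data} shows that $(\overline{g},\overline{N})$ and $(g,N)$ induce the same Cauchy data $(\sigma,h,N,\nu(N))$ on $\Sigma$.

Next, write $g=ds^{2}+\sigma_{s}$ in Gaussian coordinates on a neighborhood $[0,\varepsilon)\times\Sigma$ of $\Sigma$ in $M$. Let $h=\frac12\sigma_{s}'$, $H$, $K$, and the Hessian $D^{2}$ refer to the level sets of $s$. The tangential part of the first equation in \eqref{static}, and the second equation, read
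\begin{align*}
\tfrac12(\sigma_{s}'')_{AB}&=K(\sigma_{s})_{AB}+2h_{AC}h^{C}_{B}-Hh_{AB}-N^{-1}\big(D^{2}_{AB}N+N'h_{AB}\big),\\
N''&=-\triangle_{\sigma_{s}}N-HN'.
\end{align*}
For $u=(\sigma_{s},N)$ and local coordinates $y$ on $\Sigma$, this system has the form $u''=F(u,u',\partial_{y}u,\partial_{y}^{2}u)$ with $F$ smooth. Differentiating it $j$ times in $s$ expresses $\partial_{s}^{j+2}u$ through $u,\partial_{s}u,\dots,\partial_{s}^{j+1}u$ and their $y$-derivatives. By induction, the Cauchy data determine all derivatives of $u$ at $s=0$.

The pair $(\overline{g},\overline{N})$ solves the same system with the same data, so it agrees with $(g,N)$ to infinite order along $\Sigma$. Using $(\overline{g},\overline{N})$ for $s\leq0$, we thus extend $(g,N)$ to a \emph{smooth} solution of \eqref{static} on
\[
\widetilde{M}:=\big((-\varepsilon,0]\times\Sigma\big)\cup(M\setminus\partial M),
\]
which is a connected manifold without boundary.

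\subsection*{Step 2: Analytic continuation}
If $\kappa=0$, then $dN=0$ on the collar $\{s<0\}$. By Lemma \ref{lem:analytic}, applied to $\widetilde{M}$, the lapse is constant on $M$.

If $\kappa\neq0$, put $V:=N/a$. On the collar we have $1-V^{2}=2\mu/r$ and $r'=\pm V$, and hence
\[
V'=\pm\frac{\mu}{r^{2}},\qquad \nabla^{2}V=V''ds^{2}+V'rr'\,\Omega_{\Sigma}=\frac{\mu V}{r^{3}}\big(\overline{g}-3\,ds^{2}\big).
\]
Eliminating $r$, we find that the identities
\begin{align}
16\mu^{2}|dV|^{2}&=(1-V^{2})^{4},\label{gradient}\\
(1-V^{2})\,\nabla^{2}V&=2V\big(|dV|^{2}g-3\,dV\otimes dV\big)\label{hessian}
\end{align}
hold on the collar. By Lemma \ref{lem:analytic} they hold on $\widetilde{M}$, and by continuity on all of $M$.

\subsection*{Step 3: The lapse has no critical points}
Suppose that $\kappa=0$. Then $N$ is constant, so $\Ric=0$ and $g$ is flat. Also, \eqref{data} shows that every component of $\partial M$ is totally geodesic. The normal exponential map of $\partial M$ therefore has Jacobian $1$ wherever it is defined. By completeness, each point of $M$ is reached by a shortest path from $\partial M$, and such a path is a normal geodesic. Thus
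\[
\operatorname{vol}\{p\in M:\operatorname{dist}(p,\partial M)\leq R\}\leq R\cdot\operatorname{area}(\partial M)\qquad\text{for all }R>0.
\]
But this volume grows cubically in $R$ by \eqref{decay}. Hence $\kappa\neq0$.

Letting $|x|\to\infty$ in \eqref{gradient} and using \eqref{decay}, we get $(1-a^{-2})^{4}=0$. So $a=1$, which means that $V=N$ and $N_{0}=1/\sqrt{3}$. Now \eqref{gradient} reads
\begin{equation}\label{gradientN}
|dN|=\frac{(1-N^{2})^{2}}{4\mu}.
\end{equation}
Along any smooth path $[0,1]\to M$, the function $f=1-N$ thus satisfies $|f'|\leq C|f|$ for some constant $C$. By Gronwall's inequality, $f$ vanishes either identically or nowhere on the path. Since $M$ is connected and $N_{0}<1$, we conclude that
\begin{equation}\label{regular}
N<1\quad\text{and}\quad dN\neq0\qquad\text{on all of }M.
\end{equation}

\subsection*{Step 4: Integrating along the gradient flow}
As $\Sigma$ was arbitrary, $N=1/\sqrt{3}$ on all of $\partial M$. The sets $\{N\leq c\}$ with $c<1$ are compact by \eqref{decay}. So $N$ attains its minimum, and by \eqref{regular} it does so only on $\partial M$. Thus $N\colon M\to[1/\sqrt{3},1)$ is a proper function without critical points, and $\partial M=\{N=1/\sqrt{3}\}$. The flow of $Z:=\nabla N/|dN|^{2}$ therefore gives a diffeomorphism
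\[
M\cong[1/\sqrt{3},1)\times\partial M
\]
whose first component is $N$. Since $M$ is connected, so is $\partial M$, that is, $\partial M=\Sigma$. Moreover $\nu(N)>0$, so $\kappa>0$.

The closed surface $(\Sigma,\Omega_{\Sigma})$ has curvature $1$, so it is the unit sphere or a projective plane. For $c$ close to $1$, the level set $\{N=c\}\cong\Sigma$ lies in the end and hence embeds in $\R^{3}$. This excludes the projective plane, and we may identify $(\Sigma,\Omega_{\Sigma})$ with $(\mathbb{S}^{2},\Omega)$.

In the product decomposition, $g=|dN|^{-2}\,dN\otimes dN+\gamma_{N}$, where $\gamma_{N}$ is a family of metrics on $\Sigma$. Define
\[
r:=\frac{2\mu}{1-N^{2}}\in[3\mu,\infty),\qquad\text{so that}\qquad N^{2}=1-\frac{2\mu}{r}.
\]
By \eqref{gradientN}, $dr=N\,dN/|dN|$. Restricting $\mathcal{L}_{Z}g$ to the level sets of $N$ and using \eqref{hessian}, we find
\[
\partial_{N}\gamma_{N}=\frac{2\,\nabla^{2}N|_{T\Sigma}}{|dN|^{2}}=\frac{4N}{1-N^{2}}\,\gamma_{N}=\big(\partial_{N}\log r^{2}\big)\gamma_{N}.
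\]
Hence $r^{-2}\gamma_{N}$ is independent of $N$, and equals its initial value $\Omega$. Altogether,
\[
\mathfrak{g}=-N^{2}dt^{2}+N^{-2}dr^{2}+r^{2}\Omega\qquad\text{on }\R\times[3\mu,\infty)\times\mathbb{S}^{2}.
\]
This is the metric \eqref{schwarzschild} with mass $\mu$. Therefore $m=\mu$, and $\mathfrak{H}=3\kappa=(\sqrt{3}\,m)^{-1}>0$.
\end{proof}

\section{The static $n$-body problem with one very compact body}\label{sec:nbody}
Cederbaum and Galloway call a body \emph{very compact} if it is enclosed by its own photon sphere, which may then be regarded as the surface of the body. They show that $n>1$ very compact bodies and black holes cannot be in static equilibrium \cite[Theorem 4.1]{CG}. With the argument above, it suffices that one body is very compact and that the others are bounded by equipotential surfaces.

We describe a \emph{static configuration of $n$ bodies and black holes} by its vacuum exterior. This is a geometrostatic system $(M^{3},g,N)$ with $n$ boundary components, except that $N$ is now allowed to vanish identically on some of these components. Those are the \emph{black holes}, and the remaining components are the \emph{surfaces of the bodies}. As before, $g$ and $N$ are smooth up to the boundary.

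\begin{theorem}\label{thm:nbody}
Consider a static configuration of $n$ bodies and black holes whose lapse is nonconstant in the exterior region and constant on the surface of each body. If one of these surfaces is a photon sphere, then $n=1$.
\end{theorem}

\begin{proof}
Let $\R\times\Sigma$ be the photon sphere. Steps 1 and 2 involve only $\Sigma$ and the interior of $M$, so they apply unchanged. Since $N$ is nonconstant, Step 2 shows that $\kappa\neq0$. The second paragraph of Step 3 then gives \eqref{regular}.

Consequently, $N$ attains its minimum $c_{0}$ on some component $\Sigma_{0}$ of $\partial M$, along which $Z=\nabla N/|dN|^{2}$ points into $M$. For $y\in\Sigma_{0}$, let $c\mapsto\Phi(c,y)$ be the integral curve of $Z$ with $\Phi(c_{0},y)=y$. Then $N(\Phi(c,y))=c$, and $\Phi$ is an injective immersion. As the sets $\{N\leq c\}$ are compact, these curves exist for all $c<1$ unless one of them returns to $\partial M$.

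Suppose that this first happens at $c=c_{1}$, on a component $\Sigma_{1}$. Since $N$ is constant on $\Sigma_{1}$ and $dN\neq0$, the surface $\Sigma_{1}$ is a connected component of $\{N=c_{1}\}$. So the closed connected surface $\Phi(c_{1},\Sigma_{0})$ coincides with $\Sigma_{1}$. Then $\Phi([c_{0},c_{1}]\times\Sigma_{0})$ is compact and open in $M$. This is impossible, because $M$ is connected and noncompact.

Thus $\Phi\colon[c_{0},1)\times\Sigma_{0}\to M$ is an injective local diffeomorphism. It is proper because $N(\Phi(c,y))=c$. Its image is therefore open and closed, so $\Phi$ is a diffeomorphism and $\partial M=\Sigma_{0}$.
\end{proof}

\begin{remark}
The lapse is automatically nonconstant if a black hole is present and, by Theorem \ref{thm:main}, also if all boundary components are photon spheres. So Theorem \ref{thm:nbody} contains \cite[Theorem 4.1]{CG} for all configurations with at least one body. The remaining case, that of black holes only, is the theorem of Bunting and Masood-ul-Alam \cite{BMuA}. Our method does not reprove it, since the static equations do not locally force a horizon to be round.
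\end{remark}

\end{document}
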